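# Degenerate elliptic tori from a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** *A resonant torus of an integrable system generically leaves, after perturbation, some invariant tori of lower dimension. Gentile and Gallavotti constructed the elliptic ones, for a fixed Diophantine rotation vector and most values of the perturbation parameter, by a multiscale resummation of the Lindstedt series. We give a short, self-contained proof of their theorem. The torus and its Floquet frame are the fixed point of one contraction, on one space of analytic functions, defined for all small values of the parameter. The non-resonance conditions are imposed once, after the fixed point has been found.*

## 1. Introduction

Let $r,s\ge1$ and $d=r+s$. Near a torus with $s$ resonances, a system of $d$ weakly coupled rotators has the Hamiltonian
$$\mathcal H=\omega\cdot A+\tfrac12 A\cdot A+\tfrac12 B\cdot B+\varepsilon f(\alpha,\beta),\tag{1.1}$$
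with $(\alpha,A)\in\mathbb T^r\times\mathbb R^r$ and $(\beta,B)\in\mathbb T^s\times\mathbb R^s$. We assume that $f$ is real analytic on $\mathbb T^d$ and that, for some $C_0>0$ and $\tau_0\ge r-1$,
$$|\omega\cdot\nu|\ge C_0|\nu|^{-\tau_0}\qquad\text{for all }\nu\in\mathbb Z^r\setminus\{0\},\tag{1.2}$$
where $|\nu|=\sum_i|\nu_i|$. The average of $f$ over $\alpha$ is denoted by $f_0(\beta)$.

The angles $\varphi=(\alpha,\beta)$ obey
$$\ddot\varphi=-\varepsilon\,\partial f(\varphi),\tag{1.3}$$
and they determine the actions. An invariant torus with rotation vector $\omega$ is a family of solutions
$$\alpha=\psi+\mathbf a(\psi;\varepsilon),\qquad \beta=\beta_0+\mathbf b(\psi;\varepsilon),\qquad \psi\in\mathbb T^r,\quad\dot\psi=\omega.\tag{1.4}$$
Our aim is a new proof of the main theorem of Gentile and Gallavotti [GG]. Earlier proofs, and the sources of the ideas we use, are discussed in Appendix A1.

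**Theorem 1.** *Suppose that $\partial_\beta f_0(\beta_0)=0$ and that $H=\partial_\beta^2f_0(\beta_0)$ has positive, pairwise distinct eigenvalues $a_1,\dots,a_s$. Then there are $\bar\varepsilon>0$ and a measurable set $\mathcal E\subset(0,\bar\varepsilon)$ with the following properties.*

*(i) For each $\varepsilon\in\mathcal E$, equation (1.3) has solutions of the form (1.4), with $\mathbf a,\mathbf b$ real analytic on $\mathbb T^r$.*

*(ii) The set $(0,\varepsilon)\setminus\mathcal E$ has measure $O(\varepsilon^{3/2})$. In particular, the relative measure of $\mathcal E$ in $(0,\varepsilon)$ tends to $1$ as $\varepsilon\to0$.*

*(iii) The functions $\mathbf a,\mathbf b$ extend to Lipschitz functions of $(\varepsilon,\psi)\in[0,\bar\varepsilon]\times\mathbb T^r$ which vanish at $\varepsilon=0$.*

*Remarks.* (1) The functions $\mathbf a,\mathbf b$ will be analytic in a strip that does not depend on $\varepsilon$.

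(2) We take for granted only the contraction principle, the ordinary implicit function theorem and elementary linear algebra.

*The proof uses no tree expansion, multiscale decomposition, Newton scheme, preliminary normal form or Whitney extension. Paraproducts compensate for the small divisors, following an idea of Alazard and Shao [AS1, AS2]. The Hamiltonian structure plays no part in the convergence argument, and it is used afterwards to remove a cut-off.*

Section 2 introduces the function spaces and the paraproduct. In Section 3 we cut off the small divisors and solve the resulting equation. In Section 4 we show that the Floquet exponents which ought to vanish are exponentially small in the order of the first harmonic affected by the cut-off. In Section 5 we deduce that for most $\varepsilon$ no harmonic is affected, and we prove the theorem. The measure estimate and the proofs of the two lemmas of Section 2 are in Appendices A2 and A3.

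## 2. Paraproduct formalism

Write $f(\varphi)=\sum_{m\in\mathbb Z^d}\hat f_m e^{im\cdot\varphi}$ and fix $\kappa>0$ such that $\hat f_m=O(e^{-3\kappa|m|})$. For $p\ge0$, let $\mathcal A_p$ be the Banach space of functions $g=\sum_\nu g_\nu e^{i\nu\cdot\psi}$ on $\mathbb T^r$ with finite norm
$$\|g\|_p=\sum_{\nu\in\mathbb Z^r}(1+|\nu|)^p\,e^{\kappa|\nu|}\,|g_\nu|.$$
The values of $g$ may be scalars, vectors (with the Euclidean norm) or matrices (with the operator norm). These functions are analytic, and $\|gg'\|_p\le\|g\|_p\|g'\|_p$. The number $\kappa$ will never change.

We write $\langle g\rangle=g_0$ and $\tilde g=g-\langle g\rangle$, and we denote by $\mathcal A^0_p$ the subspace of functions with zero average. We also set $D=\omega\cdot\partial_\psi$ and $\varphi_0(\psi)=(\psi,\beta_0)$.

**Definition 1.** *The paraproduct of $w$ by $g$ is*
$$T_gw=\sum_{|\xi|<|\nu|}g_\xi\,w_\nu\,e^{i(\xi+\nu)\cdot\psi}.$$

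The function $T_gw$ has zero average and does not depend on $\langle w\rangle$. For any constant matrix $\Gamma$ one has
$$T_1w=\tilde w,\qquad DT_gw=T_{Dg}w+T_gDw,\qquad T_{g\Gamma}w=T_g(\Gamma w),\qquad (T_gw)\Gamma=T_g(w\Gamma).\tag{2.1}$$

**Lemma 1.** *For $p,q\ge0$,*
$$\|T_gw\|_p\le2^p\|g\|_0\|w\|_p,\tag{2.2}$$
$$\|gw-T_gw\|_p\le2^p\|g\|_p\|w\|_0,\tag{2.3}$$
$$\|T_gT_{g'}w-T_{gg'}w\|_{p+q}\le4^{p+q}\|g\|_q\|g'\|_q\|w\|_p.\tag{2.4}$$

**Lemma 2.** *Let $F$ be a partial derivative of $f$ of any order, and let $h\in\mathcal A_p$ take values in $\mathbb C^d$. The maps*
$$h\mapsto F(\varphi_0+h)\in\mathcal A_p,\qquad h\mapsto F(\varphi_0+h)-T_{\partial F(\varphi_0+h)}h\in\mathcal A_{2p}$$
*are analytic on the ball $\|h\|_p<\kappa/2$. Here $\partial F$ is regarded as a row vector.*

*Remarks.* (1) These are versions of Bony's estimates [Bo]. In our norms they reduce to the triangle inequality in $\mathbb Z^r$; see Appendix A3.

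(2) We shall use that a map between Banach spaces which is analytic near the origin is bounded and Lipschitz on a small ball.

## 3. The regularized equation

Set $\mu=\sqrt\varepsilon$. From now on $C$ denotes various constants depending only on $f,\beta_0,\omega,C_0,\tau_0$, and the same holds for the constants implicit in $O(\cdot)$.

We first dispose of the average of $\mathbf b$. By Lemma 2, the function
$$(c,h)\mapsto\big\langle\partial_\beta f(\varphi_0+(0,c)+h)\big\rangle$$
is analytic near the origin of $\mathbb C^s\times\mathcal A_0^0$. It vanishes at the origin, where its derivative in $c$ is the invertible matrix $H$. Hence it vanishes on the graph of an analytic function $c(h)$, which is real for real $h$ and satisfies $c(0)=0$.

The unknown will be a pair $z=(k,Q)$ of functions with zero average. Here $k=(h,v)$ takes values in $\mathbb C^d\times\mathbb C^d$, and $Q$ takes values in the $2d\times2d$ matrices. With $z$ we associate
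$$u=\varphi_0+(0,c(h))+h,\qquad X=\begin{pmatrix}v\\-\partial f(u)\end{pmatrix},\qquad M=\begin{pmatrix}0&1\\-\partial^2f(u)&0\end{pmatrix},$$
$$P=1+Q,\qquad\Lambda=\langle MP\rangle,$$
and the *error* $E=(E_1,E_2)$, given by
$$E_1=Dk-\mu\tilde X,\qquad E_2=DP-\mu(MP-P\Lambda).\tag{3.1}$$
The equation $E_1=0$ is the oscillating part of (1.3), written as a first order system. The equation $E_2=0$ says that $P$ conjugates the linearized system to the one with constant matrix $\mu\Lambda$.

The small divisors come from the linear maps
$$L_\nu(\Gamma)(y,Y)=\big(i\,\omega\cdot\nu\;y-\Gamma y,\ \ i\,\omega\cdot\nu\;Y-\Gamma Y+Y\Gamma\big),\qquad\nu\ne0.$$
Here $\Gamma$ is a real $2d\times2d$ matrix with $|\Gamma|\le1$, and the pairs $(y,Y)$ of a vector and a matrix form a space of dimension $d'=2d+4d^2$. The norm of a pair is the sum of the two norms, and left multiplications and paraproducts act on both components. Set
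$$\tau=2\tau_0+r+1,\qquad\rho_\nu=\tfrac14C_0|\nu|^{-\tau},\qquad\ell=2d'(\tau+1).$$

**Definition 2.** *Let $\Delta_\nu=\det L_\nu(\Gamma)$, and let $\operatorname{adj}$ denote the adjugate. The regularized inverse of $L_\nu(\Gamma)$ and the cut-off are*
$$G_\nu(\Gamma)=\frac{\overline{\Delta_\nu}\,\operatorname{adj}L_\nu(\Gamma)}{\max\{|\Delta_\nu|,\rho_\nu^{d'}\}^2},\qquad\chi_\nu(\Gamma)=\frac{|\Delta_\nu|^2}{\max\{|\Delta_\nu|,\rho_\nu^{d'}\}^2}.$$
*We denote by $L(\Gamma),G(\Gamma),\chi(\Gamma)$ the corresponding Fourier multipliers on functions with zero average.*

Thus $L_\nu G_\nu=\chi_\nu\in[0,1]$. Moreover, $\chi_\nu=1$ whenever all eigenvalues of $L_\nu$ have modulus at least $\rho_\nu$. Like $L_\nu$, the map $G_\nu$ acts separately on $y$ and $Y$. Since $G_{-\nu}=\overline{G_\nu}$, the multiplier $G$ preserves real functions.

The function $t\mapsto\bar t/\max\{|t|,\delta\}^2$ is bounded by $\delta^{-1}$ and has Lipschitz constant $\delta^{-2}$. The polynomials $\Delta_\nu$ and $\operatorname{adj}L_\nu$ are bounded by $C|\nu|^{d'}$, together with their derivatives in $\Gamma$. Therefore
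$$|G_\nu(\Gamma)|\le C|\nu|^\ell,\qquad|G_\nu(\Gamma)-G_\nu(\Gamma')|\le C|\nu|^\ell\,|\Gamma-\Gamma'|.\tag{3.2}$$
We take $z$ in the first of the two spaces
$$\mathcal B=\mathcal A^0_{2\ell}\times\mathcal A^0_\ell,\qquad\mathcal B^+=\mathcal A^0_{3\ell}\times\mathcal A^0_{2\ell}.$$
By (3.2), the operator $G(\Gamma):\mathcal B^+\to\mathcal B$ is bounded and depends on $\Gamma$ in a Lipschitz way.

On functions with zero average, $T_P=1+T_Q$. For small $z$, by (2.2), the Neumann series inverts $T_P$ on every $\mathcal A^0_p$ with $p\le3\ell$, and the inverse is analytic in $z$. We can therefore define
$$Z=(y,Y)=T_P^{-1}z,\qquad R=T_P^{-1}\Big[\big(\tilde X,\widetilde{MP}\big)-T_{MP}Z\Big].\tag{3.3}$$
The next lemma shows that $R$ gains the $\ell$ derivatives which $G$ loses.

**Lemma 3.** *The maps $z\mapsto\Lambda$ and $z\mapsto R\in\mathcal B^+$ are analytic near the origin of $\mathcal B$, and*
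$$E=T_{E_2}Z+T_P\big(L(\mu\Lambda)Z-\mu R\big).\tag{3.4}$$

*Proof.* By Lemma 2, $M\in\mathcal A_{2\ell}$ is analytic in $z$, and hence so is $\Lambda$. Since $T_MT_PZ=(T_Mk,T_MP)$, we have
$$(X,MP)-T_{MP}Z=\big(X-T_Mk,\ MP-T_MP\big)+(T_MT_P-T_{MP})Z.$$
We examine the three terms on the right.

- The function $X-T_Mk=\big(0,\,-\partial f(u)+T_{\partial^2f(u)}h\big)$ lies in $\mathcal A_{4\ell}$, by Lemma 2 applied to $(0,c(h))+h$.
- The function $MP-T_MP$ lies in $\mathcal A_{2\ell}$, by (2.3).
- The pair $(T_MT_P-T_{MP})Z$ lies in $\mathcal B^+$, by (2.4) with $q=\ell$ and with $p=2\ell$ or $p=\ell$.

The same estimates show that each term is analytic in $z$. Subtracting the averages and applying $T_P^{-1}$ gives the assertion on $R$.

To prove (3.4), rewrite (3.1) as
$$E=Dz-\mu\big(\tilde X,\widetilde{MP}\big)+\mu(0,Q\Lambda).$$
Now $z=T_PZ$ and $DP=E_2+\mu MP-\mu P\Lambda$. Hence (2.1) gives
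$$Dz=T_P(DZ-\mu\Lambda Z)+T_{E_2}Z+\mu T_{MP}Z,\qquad Q\Lambda=T_P(Y\Lambda).$$
Substituting these expressions yields (3.4). ∎

In view of (3.4), we solve $Z=\mu G(\mu\Lambda)R$, that is,
$$z=\mu\,\Phi(\mu,z),\qquad\Phi(\mu,z)=T_P\,G(\mu\Lambda)\,R.\tag{3.5}$$

**Lemma 4.** *There is $\bar\mu>0$ such that (3.5) has a real solution $z(\mu)\in\mathcal B$ for every $\mu\in[0,\bar\mu]$, with*
$$z(0)=0,\qquad\|z(\mu)-z(\mu')\|_{\mathcal B}\le C|\mu-\mu'|.\tag{3.6}$$

*Proof.* The maps $z\mapsto P,\Lambda,R$ do not involve $\mu$. By Lemma 3, (2.2) and (3.2), the map $\Phi$ is bounded and Lipschitz, with real values in $\mathcal B$, for $\mu$ small and for real $z$ in a fixed small closed ball. Hence, if $\bar\mu$ is small, $\mu\Phi(\mu,\cdot)$ maps this ball into itself with Lipschitz constant at most $\frac12$. Its fixed points satisfy
$$\|z(\mu)-z(\mu')\|_{\mathcal B}\le C|\mu-\mu'|+\tfrac12\|z(\mu)-z(\mu')\|_{\mathcal B},$$
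which gives (3.6). ∎

From now on everything is evaluated at $z(\mu)$, and $\chi_\nu$ means $\chi_\nu(\mu\Lambda)$. We shall decrease $\bar\mu$ finitely many times. The identity (3.4) becomes
$$E=T_{E_2}Z+\mu\,T_P(\chi-1)R.\tag{3.7}$$

## 4. Cancellations

Write vectors of $\mathbb C^{2d}$ as $x=(x_1,x_2,x_3,x_4)\in\mathbb C^r\times\mathbb C^s\times\mathbb C^r\times\mathbb C^s$. The matrix $\Lambda=\Lambda(\mu)$ is Lipschitz in $\mu$. Since derivatives with respect to $\alpha$ have zero average,
$$\Lambda(0)x=(x_3,\,x_4,\,0,\,-Hx_2).$$
This matrix has the $2s$ simple non-zero eigenvalues $\pm\sqrt{-a_j}$, and the eigenvalue $0$ with multiplicity $2r$.

A simple eigenvalue depends analytically on the matrix. So, for small $\bar\mu$, the non-zero eigenvalues continue to Lipschitz functions $\lambda_1(\mu),\dots,\lambda_{2s}(\mu)$ on $[0,\bar\mu]$. We call these the *normal* eigenvalues. The other $2r$ eigenvalues of $\Lambda(\mu)$ tend to $0$ with $\mu$, and we call them *tangential*.

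Resonances involving the normal eigenvalues can be avoided by varying $\mu$. The tangential eigenvalues must instead be shown to be negligible. For this we use the auxiliary norm
$$\|g\|_*=\sum_\nu(1+|\nu|)|g_\nu|,$$
which controls the $C^1$ norm and satisfies $\|T_gw\|_*\le\|g\|_*\|w\|_*$.

**Lemma 5.** *Let $0<\mu\le\bar\mu$ and $N\ge1$, and suppose that $\chi_\nu=1$ for $0<|\nu|<N$. Then*

*(i) $\|E\|_*\le C\mu\,e^{-\kappa N}$;*

*(ii) every tangential eigenvalue $\lambda$ satisfies $|\lambda|^2\le CN^\ell e^{-\kappa N}$.*

*Neither $\bar\mu$ nor $C$ depends on $N$.*

*Proof.* The function $(\chi-1)R$ contains only harmonics with $|\nu|\ge N$, so $\|(\chi-1)R\|_*\le Ce^{-\kappa N}$. Moreover $\|E\|_*$ is finite, and $\|Z\|_*\le C\mu\le\frac12$. Thus (3.7) gives $\|E\|_*\le\frac12\|E\|_*+C\mu e^{-\kappa N}$, which proves (i).

For (ii), set $\eta=N^\ell e^{-\kappa N}$ and
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad U=\partial_\psi\begin{pmatrix}u\\v\end{pmatrix},\qquad V=P^{-1}U,\qquad W=U^TJP.$$
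The matrices $U,V$ are $2d\times r$, and $W$ is $r\times2d$. All three are bounded in $\mathcal A_0$. As $\mu\to0$, the averages $V_0$ and $W_0$ tend to the maps $\xi\mapsto(\xi,0,0,0)$ and $x\mapsto x_3$.

Differentiating $E_1$ gives $DU=\mu MU+\partial_\psi E_1$. Using the definition of $E_2$ and the relation $M^TJ+JM=0$, we obtain
$$DV-\mu\Lambda V=P^{-1}(\partial_\psi E_1-E_2V),\qquad DW+\mu W\Lambda=(\partial_\psi E_1)^TJP+U^TJE_2.\tag{4.1}$$
By (i), both right-hand sides are $O(\mu e^{-\kappa N})$, uniformly on $\mathbb T^r$. We claim that
$$\Lambda V_0=O(\eta),\qquad W_0\Lambda=O(\eta),\qquad W_0V_0=O(\eta).\tag{4.2}$$

The first two bounds follow by averaging (4.1) and dividing by $\mu$. For the third, note that $V_\nu=O(\eta)$ for every $\nu\neq0$. If $|\nu|\ge N$, this holds because $\|V\|_0\le C$. If $|\nu|<N$, then $G_\nu=L_\nu^{-1}$, so $|(i\,\omega\cdot\nu-\mu\Lambda)^{-1}|\le CN^\ell$ by (3.2), and we take the $\nu$-th Fourier coefficient of the first equation in (4.1). Next, integration by parts gives
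$$\langle WV\rangle_{ij}=\langle U^TJU\rangle_{ij}=\langle\partial_{\psi_i}u\cdot\partial_{\psi_j}v-\partial_{\psi_i}v\cdot\partial_{\psi_j}u\rangle=0.$$
Therefore $W_0V_0=-\sum_{\nu\ne0}W_{-\nu}V_\nu=O(\eta)$, and (4.2) is proved.

Now let $\Lambda x=\lambda x$, where $|x|=1$ and $\lambda$ is tangential. We may assume $0<|\lambda|\le1$. The top block of $V_0$ is close to the identity, so we can write $x=V_0\xi+x'$ with $x'_1=0$ and $|\xi|\le2$. Since $W_0x=\lambda^{-1}W_0\Lambda x$, the bounds (4.2) give
$$(\Lambda-\lambda)x'-V_0(\lambda\xi)=O(\eta),\qquad W_0x'=O(\eta/|\lambda|).\tag{4.3}$$
Regard the left-hand sides as a linear map of $(x',\zeta)$, where $x'_1=0$ and $\zeta=\lambda\xi$. As $\mu\to0$, this map tends to
$$(x',\zeta)\mapsto\big((x'_3-\zeta,\ x'_4,\ 0,\ -Hx'_2),\ x'_3\big),$$
which is injective. For small $\bar\mu$ it is therefore uniformly bounded below, and (4.3) yields
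$$|\lambda|=|\lambda x|\le C\big(|\lambda\xi|+|x'|\big)\le C\eta/|\lambda|.$$
This proves (ii). ∎

*Remark.* The relations (4.2) express the translation invariance in $\psi$, the symplectic character of the linearized flow and the isotropy of the torus. They take the place of the cancellations between self-energy clusters in [GG].

## 5. Removal of the cut-off

Set $\lambda_0=0$ and $\bar\varepsilon=\bar\mu^2$.

**Definition 3.** *The set $\mathcal E$ consists of the values $\varepsilon=\mu^2\in(0,\bar\varepsilon)$ such that*
$$\big|i\,\omega\cdot\nu-\mu\big(\lambda_j(\mu)-\lambda_{j'}(\mu)\big)\big|\ge2\rho_\nu\qquad\text{for all }\nu\ne0\text{ and }0\le j,j'\le2s.\tag{5.1}$$

These are the first and second Mel'nikov conditions. For $j=j'$ they follow from (1.2).

**Lemma 6.** *If $\bar\mu$ is small enough and $\mu^2\in\mathcal E$, then $\chi_\nu=1$ for all $\nu\neq0$, and $E=0$.*

*Proof.* Suppose that $\chi_\nu\ne1$ for some $\nu$, and choose such a $\nu$ with $N=|\nu|$ minimal. The eigenvalues of $L_\nu(\mu\Lambda)$ are the numbers
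$$i\,\omega\cdot\nu-\mu\lambda,\qquad i\,\omega\cdot\nu-\mu(\lambda-\lambda'),$$
where $\lambda,\lambda'$ are eigenvalues of $\Lambda$. If we replace each tangential eigenvalue by $0$, these numbers have modulus at least $2\rho_\nu$, by (5.1). By Lemma 5(ii), the replacement changes them by at most $C\mu N^{\ell/2}e^{-\kappa N/2}$.

Since $\sup_{N\ge1}N^{\tau+\ell/2}e^{-\kappa N/2}<\infty$, this change is at most $\rho_\nu$ when $\bar\mu$ is below a constant independent of $N$. Then all eigenvalues of $L_\nu(\mu\Lambda)$ have modulus at least $\rho_\nu$. Hence $\chi_\nu=1$, a contradiction.

Lemma 5(i) now applies for every $N$, so $E=0$. ∎

*Proof of Theorem 1.* Let $\varepsilon\in\mathcal E$. The equation $E_1=0$ gives $Dh=\mu v$ and
$$D^2h+\varepsilon\,\partial f(u)=\varepsilon\langle\partial f(u)\rangle.\tag{5.2}$$
The $\beta$-components of the right-hand side vanish by the choice of $c(h)$. For the others, take the scalar product of (5.2) with $\partial_{\psi_j}u$ and average. This gives
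$$\varepsilon\langle\partial_{\alpha_j}f(u)\rangle=\Big\langle\partial_{\psi_j}\Big(-\tfrac12|Dh|^2+\varepsilon f(u)\Big)\Big\rangle=0.$$
Hence $u(\psi+\omega t)$ solves (1.3) for every $\psi$. This proves (i), with $(\mathbf a,\mathbf b)=h+(0,c(h))\in\mathcal A_{2\ell}$.

Item (ii) is proved in Appendix A2.

For (iii), define for all $\varepsilon=\mu^2\in[0,\bar\varepsilon]$
$$\hat h(\varepsilon)=\mu\,D^{-1}v(\mu).$$
This coincides with $h$ when $\varepsilon\in\mathcal E$. By (1.2), the operator $D^{-1}:\mathcal A^0_{2\ell}\to\mathcal A^0_1$ is bounded. Thus (3.6) implies
$$\|\hat h(\varepsilon)-\hat h(\varepsilon')\|_1\le C\|\mu v(\mu)-\mu'v(\mu')\|_{2\ell}\le C(\mu+\mu')|\mu-\mu'|=C|\varepsilon-\varepsilon'|.$$
So, for small $\bar\mu$, the map $\varepsilon\mapsto\hat h+(0,c(\hat h))$ is Lipschitz from $[0,\bar\varepsilon]$ to $\mathcal A_1$, and it vanishes at $0$. The norm of $\mathcal A_1$ controls the $C^1$ norm, so this is the required extension. ∎

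## 6. Concluding remarks

The positivity of the $a_j$ was never used. We needed only that the numbers $\pm\sqrt{-a_j}$ be distinct and non-zero. Hence we have also proved the second theorem of [GG].

**Theorem 2.** *The conclusions of Theorem 1 hold whenever $\partial_\beta f_0(\beta_0)=0$ and the eigenvalues of $H$ are non-zero and pairwise distinct, whatever their signs.*

The proof also describes the linearized motion. For $\varepsilon\in\mathcal E$, the matrix $P$ reduces it to $\dot x=\mu\Lambda x$, and the tangential eigenvalues vanish by Lemma 5(ii). Averaging $D(P^TJP)$ gives $\Lambda^TS+S\Lambda=0$, where $S=\langle P^TJP\rangle$ is close to $J$. So the spectrum of the real matrix $\Lambda$ is invariant under $\lambda\mapsto-\bar\lambda$. If $a_j>0$, the single eigenvalue near $i\sqrt{a_j}$ must then be purely imaginary. The tori of Theorem 1 are therefore elliptic.

The exponent in (ii) can be improved at the cost of a smaller $\bar\varepsilon$. For any $q\ge1$, the choice $\tau=2q\tau_0+r+1$ gives an excluded measure $O(\varepsilon^{q+1/2})$.

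As in [GG], multiple eigenvalues of $H$ are not covered, because Appendix A2 needs the $\lambda_j$ to be separated. Our argument also says nothing about summing the Lindstedt series, which was a separate aim of that paper.

## Appendix A1. Earlier results and sources of the method

The persistence of elliptic tori with normal frequencies of order one goes back to Mel'nikov [Me], Moser [Mo], Eliasson [E] and Pöschel [P]. In (1.1) the normal frequencies are created by the perturbation. In this degenerate setting, hyperbolic tori were obtained by Treshchëv [T], and later by resummation in [GaG]. Cheng and Wang [CW] treated elliptic tori by a change of coordinates followed by an application of [P].

For a fixed rotation vector and varying $\varepsilon$, the existence problem was essentially solved by Jorba, de la Llave and Zou [JLZ]. They combine the Lindstedt expansion with a rapidly convergent iteration. The proof in [GG] resums the expansion on infinitely many scales, with new excluded parameters and a Whitney extension at each infrared scale. Gentile [Ge] extended that proof to Bryuno vectors, which we do not consider.

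The closest work in method is that of Alazard and Shao, which builds on Bony [Bo] and Hörmander [H]. In [AS1] they obtain maximal tori of Sobolev regularity from a fixed point theorem. In [AS2] they treat in the same way the reducibility of linear systems with odd coefficients, and quasi-periodic solutions of hyperbolic systems. Three devices used here are theirs: the paralinearized form of a conjugacy equation, as in (3.4); the absorption of the term linear in the error, as in Lemma 5(i); and the extension of the small divisor multiplier to all parameter values before applying the contraction principle.

Other ingredients also have precedents. Solving for a torus and its Floquet frame together appears in [Mo] and in Luque and Villanueva [LV]. The derivation of the KAM cancellations from translation invariance, as Ward identities, is due to Bricmont, Gawędzki and Kupiainen [BGK]. Corsi and Gentile [CG] modify the propagators and show afterwards that the modification has no effect. The averaging argument after (5.2) is the usual one of Lagrangian KAM theory [SZ]. Paraproducts with Gevrey weights are used in [BMM].

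What we add is a way to apply the fixed point method to analytic, degenerate, lower-dimensional tori. Weighted $\ell^1$ norms give analyticity and make the paradifferential calculus elementary. The Floquet matrix $\Lambda$ is left unconstrained, so the contraction needs neither counterterms nor a symplectic frame. Lemmas 5 and 6 then recover the necessary structure of $\Lambda$. We know of no earlier proof of Theorem 1 that avoids both a KAM iteration and a multiscale analysis.

## Appendix A2. Measure of the excluded set

Fix $j\ne j'$ and set $\delta(\mu)=\lambda_j(\mu)-\lambda_{j'}(\mu)$. This function is Lipschitz, and $\delta(0)\neq0$. Hence, for small $\bar\mu$,
$$|\mu\delta(\mu)-\mu'\delta(\mu')|\ge\big(|\delta(\mu)|-C\mu'\big)|\mu-\mu'|\ge\tfrac12|\delta(0)|\,|\mu-\mu'|.$$
So the values of $\mu$ which violate (5.1) for given $\nu,j,j'$ form an open set of diameter at most $C\rho_\nu$.

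Suppose that this set meets $(0,\sqrt\varepsilon)$. Then
$$C\sqrt\varepsilon\ge|\omega\cdot\nu|-2\rho_\nu\ge\tfrac12C_0|\nu|^{-\tau_0},$$
and therefore $\rho_\nu\le C\varepsilon|\nu|^{-r-1}$, by the choice of $\tau$. Summing over $\nu,j,j'$, we find that the excluded $\mu\in(0,\sqrt\varepsilon)$ have measure at most $C\varepsilon$. On this interval the map $\mu\mapsto\mu^2$ has derivative at most $2\sqrt\varepsilon$. Hence $(0,\varepsilon)\setminus\mathcal E$ has measure at most $C\varepsilon^{3/2}$. ∎

## Appendix A3. Paraproduct estimates

In each estimate we expand in Fourier series and bound the terms that do not cancel. The weight $e^{\kappa|\nu|}$ is submultiplicative, so only the polynomial weights need attention.

**A3.1.** *Proof of Lemma 1.* The terms $g_\xi w_\nu$ of $T_gw$ have $|\xi+\nu|\le2|\nu|$. Those of $gw-T_gw$ have $|\xi+\nu|\le2|\xi|$. This gives (2.2) and (2.3).

For (2.4), consider a term $g_\xi g'_{\xi'}w_\nu$, with total harmonic $\sigma=\xi+\xi'+\nu$. It occurs in $T_gT_{g'}w$ when $|\xi'|<|\nu|$ and $|\xi|<|\xi'+\nu|$. It occurs in $T_{gg'}w$ when $|\xi+\xi'|<|\nu|$. In either case $|\sigma|\le4|\nu|$.

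If $|\xi|+|\xi'|<|\nu|$, the term occurs in both expressions and cancels. The remaining terms therefore also satisfy $|\sigma|\le2(|\xi|+|\xi'|)$. For them,
$$(1+|\sigma|)^{p+q}\le4^{p+q}(1+|\xi|)^q(1+|\xi'|)^q(1+|\nu|)^p,$$
and (2.4) follows. ∎

**A3.2.** *Proof of Lemma 2.* We first show that, for scalar functions $g,w$ and $n\ge1$,
$$\|gw^n-nT_{gw^{n-1}}w\|_{2p}\le n(2n)^p\|g\|_{2p}\|w\|_p^n.\tag{A3.1}$$
Let $\nu=\nu_0+\dots+\nu_n$. By symmetry, the function on the left is the sum of the terms $g_{\nu_0}w_{\nu_1}\cdots w_{\nu_n}e^{i\nu\cdot\psi}$ with coefficients
$$1-\#\{\,1\le l\le n:\ |\nu-\nu_l|<|\nu_l|\,\}.$$
These coefficients have modulus at most $n$. Choose $j\ge1$ with $|\nu_j|$ maximal, and set $\Sigma=\sum_{l\ne j}|\nu_l|$, where the sum includes $l=0$.

Suppose first that $\Sigma<|\nu_j|$. Then $|\nu-\nu_j|<|\nu_j|$, while for $l\ne j$
$$|\nu-\nu_l|\ge|\nu_j|-(\Sigma-|\nu_l|)>|\nu_l|.$$
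So the coefficient is zero.

Otherwise $|\nu|\le2\Sigma$. Since also $|\nu|\le|\nu_0|+n|\nu_j|$, we get
$$(1+|\nu|)^2\le2(1+\Sigma)\cdot n(1+|\nu_0|)(1+|\nu_j|)\le2n\,(1+|\nu_0|)^2\prod_{l=1}^n(1+|\nu_l|).$$
This proves (A3.1).

Now, for $m\in\mathbb Z^d$, take $g=e^{im\cdot\varphi_0}$ and $w=im\cdot h$. On the ball $\|h\|_p<\kappa/2$ we have
$$\|g\|_{2p}\le(1+|m|)^{2p}e^{\kappa|m|},\qquad\|w\|_p\le\kappa|m|/2.$$
The two maps of the lemma are the series
$$\sum_m\hat F_m\sum_{n\ge0}\frac{gw^n}{n!},\qquad\sum_m\hat F_m\Big(g+\sum_{n\ge1}\frac{gw^n-nT_{gw^{n-1}}w}{n!}\Big),$$
whose terms are continuous polynomials in $h$. The factor $n(2n)^p$ in (A3.1) is at most a constant, depending on $p$, times $2^n$. Hence the two series are dominated, in $\mathcal A_p$ and $\mathcal A_{2p}$ respectively, by a constant times
$$\sum_m|\hat F_m|\,(1+|m|)^{2p}e^{2\kappa|m|}.$$
This sum is finite by the choice of $\kappa$. So both series converge uniformly on the ball, and their sums are analytic. ∎
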